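\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumerate,tabularx,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem{Result}{Main Result}
\newtheorem*{Conj}{DiPerna's conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Sub}{\mathscr{S}}
\newcommand{\Att}{\mathscr{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Minimal energy selection and DiPerna's conjecture]{Minimal energy selection for the Euler system and the failure of DiPerna's conjecture}
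\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DiPerna conjectured in 1985 that a measure-valued solution whose energy profile cannot be lowered is an ordinary weak solution. We disprove this for the isentropic Euler system.

We carry the minimal energy selection of Cannarsa, Cheng, Hong and Wang from superdifferentials to the sets of states attainable by dissipative solutions. On the circle we show that, once dissipation is possible, the selected density is continuous. Away from vacuum the selected energy obeys a maximal slope identity, and at suitable times no weak solution reaches the selected state.

This characterizes the one-dimensional periodic data for which the conjecture holds when $1<\gamma<3$. It fails for every nonconstant datum of small oscillation, however smooth, and for the corresponding planar data in every higher dimension and for every $\gamma>1$. For bounded Young measures with a local entropy inequality, we give a Riemann datum for which no minimal solution is a weak solution.
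\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. We first describe the states of least energy that a gas can reach in a given time when a Reynolds stress is allowed. We then use this description to decide a conjecture of DiPerna, which predicts that maximal dissipation makes the Reynolds stress disappear. The method comes from a variational theory of singular characteristics for Hamilton--Jacobi equations.

Let $\Omega$ be the torus $\T^d=\R^d/\mathbb Z^d$ or a bounded Lipschitz domain, and let $\gamma>1$. The isentropic Euler system for $U=(\rho,m)$ is
\begin{equation}\label{eq:E}\tag{E}
\partial_t\rho+\Div m=0,\qquad \partial_tm+\Div\frac{m\otimes m}{\rho}+\nabla\rho^\gamma=0,
\end{equation}
and its energy is
\[
\EE(U)=\int_\Omega\Big\{\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}\Big\}\,dx .
\]
Weak solutions are tested with functions that are $C^1$ up to the boundary, the vector test functions being tangent to $\partial\Omega$.

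Fix a datum $U_0$ with $E_0:=\EE(U_0)<\infty$. Following \cite{BFH,FJL}, a \emph{dissipative solution} is a pair $(U,E)$ with the following properties:
\begin{enumerate}[(D1)]
\item $U$ is weakly continuous on $[0,\infty)$ and $U(0)=U_0$;
\item $E$ is nonincreasing and left continuous, and $E(0)=E_0$;
\item $U$ solves \eqref{eq:E} with $-\Div R$ on the right side of the momentum equation, where $R(t)$ is a positive semidefinite matrix measure on $\overline\Omega$, weakly measurable in $t$, and
\begin{equation}\label{eq:EDI}\tag{EDI}
\EE(U(t))+r\operatorname{tr}R(t)(\overline\Omega)\leqslant E(t),\qquad a.e.\ t>0.
\end{equation}
\end{enumerate}
Throughout the paper the structural constant $r$ is any number with
\begin{equation}\label{eq:R}\tag{R}
0<r\leqslant\frac12,\qquad \kappa:=\frac1{\gamma-1}-r>0 .
\end{equation}
Weak limits of weak solutions with nonincreasing energy satisfy \eqref{eq:EDI} with $r=\min\{\frac12,\frac1{d(\gamma-1)}\}$. This value obeys \eqref{eq:R} for all $\gamma>1$ if $d\geqslant2$, and for $1<\gamma<3$ if $d=1$. The value $r=\frac12$ obeys \eqref{eq:R} in any dimension when $\gamma<3$.

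A dissipative solution $(U,E)$ is \emph{minimal} if every dissipative solution $(U',E')$ with the same datum and $E'\leqslant E$ has $E'=E$. The following statement goes back to \cite[Section 6(b)]{DiP85}. We use the formulation of Feireisl, J\"ungel and Luk\'a\v cov\'a-Medvi\v dov\'a \cite[Sections 1.3 and 2.1]{FJL}, who record it as open.

\begin{Conj}
Every minimal dissipative solution is a weak solution of \eqref{eq:E}.
\end{Conj}

\subsection{Minimal energy selection}

For a semiconcave function $\phi$ and a strictly convex Hamiltonian $H$, Cannarsa, Cheng, Hong and Wang \cite{CCHW} work with the element $\mathbf p^\#(x)$ of least energy in the compact convex set $D^+\phi(x)$. The least energy is lower semicontinuous. Together with the Fenchel--Young inequality, this turns an energy dissipation inequality into an equality and identifies right derivatives at every time, in the spirit of the maximal slope curves of \cite{AGS}.

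We apply this scheme on $\Omega=\T$. After a scaling and a Galilean change of frame we may assume
\begin{equation}\label{eq:norm}
\int_\T\rho\,dx=1,\qquad\int_\T m\,dx=0 .
\end{equation}
The least possible energy is then $E_*=1/(\gamma-1)$, attained only at the rest state $(1,0)$. The superdifferential is replaced by the compact convex set $\Att(t)$ of all values $U(t)$ of dissipative solutions. We set
\begin{gather*}
U^\#(t)=(\rho^\#(t),m^\#(t))=\arg\min\{\EE(V):V\in\Att(t)\},\\
E^\#(t)=\EE(U^\#(t)),\qquad \tau=\inf\{t\geqslant0:E^\#(t)<E_0\}\in[0,\infty].
\end{gather*}
The time $\tau$ plays the role of a cut time: up to $\tau$ the dissipative solution is unique.

\begin{Result}
Let $\Omega=\T$ and $\tau<\infty$.
\begin{enumerate}[(1)]
\item (Regularity) $E^\#$ is continuous on $[\tau,\infty)$ and tends to $E_*$. For every $t>\tau$ we have $\rho^\#(t)^{\gamma/2}\in H^1(\T)$. (Theorem \ref{thm:reg})
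\item (Maximal slope) If $t>\tau$ and $\rho^\#(t)$ has no zero, then $u^\#(t)=m^\#(t)/\rho^\#(t)$ belongs to $H^1(\T)$ and (Theorem \ref{thm:slope})
\begin{equation}\label{eq:MS}\tag{MS}
\frac{d^+}{dt}E^\#(t)=-\frac{E_0-E^\#(t)}{r}\,\esssup_{\T}\big(-\partial_xu^\#(t)\big)\in[-\infty,0].
\end{equation}
\item (Unattainability) If in addition $u^\#(t)\not\equiv0$, then no dissipative solution with $U(t)=U^\#(t)$ solves \eqref{eq:E} on an interval $(t-h,t)$. (Theorem \ref{thm:notweak})
\end{enumerate}
\end{Result}

In \cite{CCHW} the minimal energy selection shows that a convex hull can be removed from a differential inclusion. Here it shows that the convex hull cannot be removed.

\subsection{DiPerna's conjecture}

Several results have supported the conjecture. Minimal solutions exist for all data \cite{BFH}, and their Reynolds stress tends to zero as $t\to\infty$ \cite{F21}. The closest work is \cite{FJL}. It shows that some dissipative solution has a uniformly small stress, and it proves the analogue of the conjecture for a different, local-in-time order modelled on Dafermos' criterion \cite{Da}.

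On the negative side, maximal dissipation is known to reject certain self-similar solutions \cite{CK,Ma} and certain solutions produced by convex integration \cite{F14}; see \cite{MP} for a related criterion. These results compare one weak solution with another, so they do not decide whether the minimal solutions are weak solutions.

\begin{Result}\label{res:2}
\hfill
\begin{enumerate}[(1)]
\item Let $\Omega=\T$. DiPerna's conjecture holds for a finite energy datum if and only if $E^\#$ takes no value in the open interval $(E_*,E_0)$. Otherwise some minimal solution has an energy profile which is not the profile of any weak solution. (Theorem \ref{thm:main})
\item Let $d\geqslant1$, and let $\Omega$ be $\T^d$, the interval $(0,1)$, or a cylinder $(0,1)\times\omega$ over a bounded Lipschitz domain. The conjecture fails for every nonconstant datum $(\rho_0(x_1),m_0(x_1)e_1)$ which is sufficiently close to $(1,0)$ in $L^\infty$. (Corollary \ref{cor:small} and Theorem \ref{thm:multi})
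\end{enumerate}
\end{Result}

Thus on the circle the conjecture survives in two degenerate situations only. Either the solution is unique and conserves energy forever, or it is unique and conserves energy until it drops to the rest state in a single instant. Smallness in (2) serves only to exclude these two situations.

\subsection{Local entropy inequality}

Condition \eqref{eq:EDI} constrains only the total energy. One may hope to save the conjecture by working with Young measures of bounded support that satisfy the energy inequality locally. We test this on planar flows with a transverse velocity, which form a strictly hyperbolic system of three conservation laws on the line.

\begin{Result}\label{res:3}
For every $\gamma>1$ and every flat vortex sheet of constant density, minimal elements exist in this class, and none of them is a weak solution. (Theorem \ref{thm:local})
\end{Result}

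Besides \cite{CCHW}, we owe several ideas to earlier work. Minimizing an energy over subsolutions appears in Brenier \cite{Br18}. Convex combinations and mollifications of subsolutions of \eqref{eq:E} are used in \cite{CVY}. Comparing a minimizer with its translates is a classical source of Sobolev regularity, see for instance \cite{Br99,Sa}. Mass coordinates for weak solutions are studied in \cite{Wa}. Main Result \ref{res:3} uses a fan of the kind introduced in \cite{Sz,CDK}, and the one-dimensional uniqueness of contact discontinuities proved by Krupa and Sz\'ekelyhidi \cite{KS}.

\medskip

Section 2 collects basic facts on subsolutions. In Section 3 we study the minimal energy selection and prove \eqref{eq:MS}. Section 4 deals with the curves that reach the selection. Section 5 settles the conjecture on the circle, and Section 6 treats the local entropy inequality. The appendix passes to bounded domains and higher dimensions.

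\section{Preliminaries}

In Sections 2--5 we have $\Omega=\T$, and $U_0$ satisfies \eqref{eq:norm}. For data of positive mass this is no restriction. Indeed, the map $U\mapsto(\lambda\rho,\lambda^{(\gamma+1)/2}m)(\lambda^{(\gamma-1)/2}t,x)$ multiplies energies and stresses by $\lambda^\gamma$, and a Galilean transformation adds the same constant to all energy profiles.

\begin{table}[h]
\caption{Notation}
\begin{tabularx}{\textwidth}{p{0.22\textwidth}X}
\toprule
$f(U)$ & the momentum flux $m^2/\rho+\rho^\gamma$\\
$\KK(U)$ & the kinetic energy $\int m^2/(2\rho)\,dx$\\
$N(\rho)$ & $\|\partial_x\rho^{\gamma/2}\|_{2}$, equal to $+\infty$ if $\rho^{\gamma/2}\notin H^1(\T)$\\
$\check U$ & the reversed state $(\rho,-m)$\\
$\|\cdot\|_p$ & the norm of $L^p(\T)$\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{States and subsolutions}

As usual $m^2/\rho$ is $0$ at the origin and $+\infty$ if $\rho=0\neq m$. A \emph{state} is a pair $U=(\rho,m)$ with $\rho\geqslant0$ and $\EE(U)<\infty$. A bound on $\EE$ bounds $U$ in $L^q$, where $q=2\gamma/(\gamma+1)>1$. Weak convergence of states refers to this space. The functional $\EE$ is strictly convex and weakly lower semicontinuous.

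Let $\CC$ be the set of pairs $(U,S)$, where $U$ is a state and $S$ is a finite measure with $S\geqslant f(U)\,dx$. We think of $S$ as $f(U)+R$. The left side of \eqref{eq:EDI} is then the \emph{cost}
\begin{equation}\label{eq:cost}
\begin{split}
e(U,S)&=\EE(U)+r\Big(S(\T)-\int f(U)\,dx\Big)\\
&=rS(\T)+(1-2r)\KK(U)+\kappa\int\rho^\gamma dx .
\end{split}
\end{equation}
The function $f$ is convex and lower semicontinuous. Hence, by \eqref{eq:R}, $\CC$ is convex, $e$ is convex, and the sublevel sets of $e$ are weakly compact. In particular, averages of elements of $\CC$ with integrable cost lie in $\CC$, and Jensen's inequality holds for $e$.

\begin{defn}
A \emph{subsolution} on a closed interval is a curve $(U(t),S(t))$ in $\CC$ with essentially bounded cost, such that $U$ is weakly continuous, $S$ is weakly measurable, and
\begin{equation}\label{eq:lin}
\partial_t\rho+\partial_xm=0,\qquad\partial_tm+\partial_xS=0
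\end{equation}
in the sense of distributions.
\end{defn}

Subsolutions preserve \eqref{eq:norm} and can be concatenated. A dissipative solution amounts to a subsolution from $U_0$ and a function $E$ as in (D2) with $e(U,S)\leqslant E$ a.e. By lower semicontinuity it satisfies $\EE(U(t))\leqslant E(t+)$ for every $t$.

\begin{Lem}\label{lem:stab}
Let $(U_n,S_n)$ be subsolutions on $[0,\infty)$ with $e(U_n,S_n)\leqslant E_n\leqslant C$, and suppose $E_n\to E$ a.e. Then the $U_n$ are weakly equicontinuous. A subsequence converges weakly, locally uniformly in time, to the first component of a subsolution $(U,S)$ with $e(U,S)\leqslant E$ a.e.
\end{Lem}

\begin{proof}
\end{proof}
\begin{proof}
The masses of $m_n(t)$ and $S_n(t)$ are bounded, so \eqref{eq:lin} gives equicontinuity. Pass to a subsequence by the Arzel\`a--Ascoli theorem and by weak$^*$ compactness of $(S_n)$. The limit solves \eqref{eq:lin}. The average of $(U_n,S_n)$ over a bounded interval $I$ lies in $\CC$, and its cost is at most the average of $E_n$. This passes to the limit. It remains to shrink $I$ to a common Lebesgue point of $E$ and of the functions $t\mapsto\int\varphi\,dS(t)$, with $\varphi$ in a countable dense subset of $C(\T)$.
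\end{proof}

\subsection{Existence theorems}

We use two classical results.

\begin{Pro}[\cite{DiP83,LPT,LPS}]\label{pro:LPS}
For $\gamma>1$ and smooth periodic data with positive density, \eqref{eq:E} has a global periodic weak solution with $\EE(U(t))\leqslant\EE(U(0))$ for all $t$.
\end{Pro}

\begin{Pro}[\cite{GL,Lax}]\label{pro:GL}
If $U_0$ is periodic and $\|U_0-(1,0)\|_\infty$ is small enough, then \eqref{eq:E} has a global periodic weak solution with values in a compact subset of $\{\rho>0\}$. It satisfies $\EE(U(t))\leqslant E_0$, and the total variation of $U(t)$ over a period is at most $C/t$.
\end{Pro}

Let $V$ be any state satisfying \eqref{eq:norm}. Convolve it with Gaussians, which does not increase $\EE$, and apply Proposition \ref{pro:LPS} and Lemma \ref{lem:stab}. This gives a subsolution on $[0,\infty)$ from $V$ with cost at most $\EE(V)$; see also \cite{BFH}. Hence a subsolution on $[0,T]$ can be continued with cost at most $\EE(U(T))$ after $T$. We call this a \emph{restart} at $T$.

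\subsection{Elementary inequalities}

There is $c_\gamma>0$ such that
\begin{equation}\label{eq:breg}
a^\gamma-b^\gamma-\gamma b^{\gamma-1}(a-b)\geqslant c_\gamma(a^{\gamma/2}-b^{\gamma/2})^2,\qquad\forall a,b\geqslant0 .
\end{equation}
Indeed, the left side divided by $(a^{\gamma/2}-b^{\gamma/2})^2$ extends to a positive continuous function of $a/b\in[0,\infty]$. Under \eqref{eq:norm} we also have
\begin{equation}\label{eq:sup}
\|m\|_1\leqslant\sqrt{2\EE(U)},\qquad \|\rho^{\gamma/2}\|_\infty\leqslant1+N(\rho),
\end{equation}
the latter because a continuous density of mean one takes the value one.

\begin{Lem}\label{lem:F}
Let $(U,S)$ be a subsolution on $[a,b]$ satisfying \eqref{eq:norm}, with $\EE(U)\leqslant E_0$ and $\rho(b)\leqslant M$. Then $F(t)=\int_t^bm(s)\,ds$ satisfies
\[
\partial_xF(t)=\rho(t)-\rho(b),\qquad\|F(t)\|_2\leqslant\sqrt{2ME_0}\,(b-t).
\]
\end{Lem}

\begin{proof}
The identity follows from \eqref{eq:lin}, and shows that $F$ is bounded. Since $\int F^2\partial_xF\,dx=0$, we get $\int\rho(t)F(t)^2dx=\int\rho(b)F(t)^2dx\leqslant M\|F(t)\|_2^2$. By the Cauchy--Schwarz inequality,
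\[
\|F(t)\|_2^2=2\int_t^b\!\!\int Fm\,dx\,ds\leqslant2\sqrt{2ME_0}\int_t^b\|F(s)\|_2\,ds .
\]
Integrating this inequality gives the estimate.
\end{proof}

\section{Minimal energy selection and maximal slope}

Let $\Sub$ be the convex set of subsolutions on $[0,\infty)$ with $U(0)=U_0$ and cost at most $E_0$. Then $\Att(t)=\{U(t):(U,S)\in\Sub\}$. This set is nonempty, convex and weakly compact, so $U^\#(t)$ is well defined.

\subsection{Basic properties of the selection}

Item (2) below is the counterpart of the two lemmas behind the stability theorem of \cite[Section 3.2]{CCHW}.

\begin{Lem}\label{lem:basic}
\hfill
\begin{enumerate}[\rm (1)]
\item $E^\#$ is nonincreasing and right continuous.
\item If $t_n\to t$, then $\liminf E^\#(t_n)\geqslant E^\#(t)$. If moreover $E^\#(t_n)\to E^\#(t)$, then $U^\#(t_n)\rightharpoonup U^\#(t)$.
\item $\Att(t)$ is a singleton for every finite $t\leqslant\tau$.
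\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma \ref{lem:stab}, every weak limit point $V$ of $U^\#(t_n)$ belongs to $\Att(t)$. Lower semicontinuity of $\EE$ and uniqueness of the minimizer give (2). A restart from $U^\#(t)$ shows that $E^\#$ is nonincreasing, and then (2) gives right continuity. If $t<\tau$, the strictly convex functional $\EE$ equals $E_0$ on the convex set $\Att(t)$, which is therefore a singleton. The case $t=\tau$ follows by weak continuity.
\end{proof}

\begin{Pro}\label{pro:minimal}
For every $T\geqslant0$ there is a minimal dissipative solution with $E(T+)\leqslant E^\#(T)$. Every dissipative solution with $E(T+)\leqslant E^\#(T)$ satisfies $U(T)=U^\#(T)$.
\end{Pro}

\begin{proof}
The second assertion follows from $\EE(U(T))\leqslant E(T+)$. By a restart at $T$, the class of dissipative solutions with $E\leqslant E^\#(T)$ on $(T,\infty)$ is nonempty. By Helly's theorem and Lemma \ref{lem:stab}, the functional $\int_0^\infty\exp(-t)E(t)\,dt$ has a minimizer $(U,E)$ in this class. Any dissipative solution with $E'\leqslant E$ belongs to the class. Hence $E'=E$ a.e., and everywhere by left continuity.
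\end{proof}

\subsection{Galilean averages}

Fix $t_1\geqslant0$. For $t\geqslant t_1$, $z\in\R$ and a pair $(U,S)$, put
\[
(\rho^z,m^z,S^z)=(\rho,\ m+z\rho,\ S+2zm+z^2\rho)\big(\cdot-z(t-t_1)\big).
\]
For $0<\ep\leqslant1$ let $z$ be a centered Gaussian variable of variance $\ep^2$. We define the linear operator
\[
\Gamma^\ep_t(U,S)=\mathbb E\,(U^z,S^z).
\]
Its first component depends only on $U$ and is denoted by $\Gamma^\ep_tU$. We have $\Gamma^\ep_{t_1}U=U$. For $t>t_1$,
\begin{equation}\label{eq:kernel}
\Gamma^\ep_tU=\big(G_\ell*\rho,\ G_\ell*m-\ep\ell\,G_\ell'*\rho\big),\qquad\ell=\ep(t-t_1),
\end{equation}
where $G_\ell$ is the periodized Gaussian density of variance $\ell^2$. Set
\[
J^\ep_t(\rho)=\int\big\{\rho^\gamma-(G_\ell*\rho)^\gamma\big\}\,dx\geqslant0 .
\]

\begin{Lem}\label{lem:gal}
Let $t>t_1$, and let $(U,S)\in\CC$ satisfy \eqref{eq:norm}.
\begin{enumerate}[\rm (1)]
\item $\Gamma^\ep_t(U,S)\in\CC$ and $e(\Gamma^\ep_t(U,S))\leqslant e(U,S)+\frac12\ep^2-\kappa J^\ep_t(\rho)$.
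\item If $u^z$ and $\bar u$ are the velocities of $U^z$ and $\Gamma^\ep_tU$, then
\[
\EE(\Gamma^\ep_tU)=\EE(U)+\frac{\ep^2}2-\frac{J^\ep_t(\rho)}{\gamma-1}-\frac12\,\mathbb E\int\rho^z|u^z-\bar u|^2dx .
\]
\item $\liminf_{\ep\to0}\ep^{-2}J^\ep_t(\rho)\geqslant c_\gamma(t-t_1)^2N(\rho)^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
The measure $S^z-f(U^z)$ is a translate of $S-f(U)$, and $\EE(U^z)=\EE(U)+z^2/2$. So $e(U^z,S^z)=e(U,S)+z^2/2$. Averaging the last expression in \eqref{eq:cost} gives (1). Expanding the square gives (2).

For $g\in L^2(\T)$, Parseval's identity shows that
\begin{equation}\label{eq:var}
\frac1{\ell^2}\int\operatorname{Var}g\big(x-z(t-t_1)\big)\,dx=\sum_{k\in\mathbb Z}\frac{1-\exp(-4\pi^2k^2\ell^2)}{\ell^2}|\hat g_k|^2\ \uparrow\ \|\partial_xg\|_2^2
\end{equation}
as $\ep\downarrow0$, the limit being possibly infinite. By \eqref{eq:breg} with $a=\rho^z$ and $b=\mathbb E\rho^z$, we have $J^\ep_t(\rho)\geqslant c_\gamma\int\operatorname{Var}\big((\rho^z)^{\gamma/2}\big)\,dx$. This proves (3).
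\end{proof}

Given a subsolution $(U,S)$ from $U_0$, let $(U^\ep,S^\ep)(t)$ equal $(U,S)(t)$ for $t\leqslant t_1$, and $\Gamma^\ep_t(U(t),S(t))$ for $t>t_1$. Each $(U^z,S^z)$ solves \eqref{eq:lin}, and $U^\ep$ is weakly continuous at $t_1$. So $(U^\ep,S^\ep)$ is again a subsolution from $U_0$. Its cost may exceed $E_0$. The next lemma says that, after the cut time, such an excess can be removed at a proportional price.

\begin{Lem}\label{lem:price}
Suppose $\delta:=E_0-E^\#(t_1)>0$, and let $T>t_1$ and $\sigma\geqslant0$. Let $(U,S)$ be a subsolution on $[0,T]$ from $U_0$, with cost at most $E_0$ on $(0,t_1)$ and at most $E_0+\sigma$ on $(t_1,T)$. Then
\[
E^\#(T)\leqslant\EE(U(T))+\frac{\sigma E_0}\delta .
\]
\end{Lem}

\begin{proof}
A restart at $t_1$ gives $(U',S')\in\Sub$ with cost at most $E_0-\delta$ after $t_1$. Put $\theta=\sigma/(\sigma+\delta)$. Then $(1-\theta)(U,S)+\theta(U',S')$ has cost at most $E_0$ on $(0,T)$, so it extends to an element of $\Sub$. Its energy at time $T$ is at most $\EE(U(T))+\theta E_0$.
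\end{proof}

\subsection{Regularity of the selection}

\begin{The}\label{thm:reg}
Suppose $\delta=E_0-E^\#(t_1)>0$.
\begin{enumerate}[\rm (1)]
\item There is $C=C(\gamma,E_0,\delta)$ such that $N(\rho^\#(T))\leqslant C/(T-t_1)$ for all $T>t_1$.
\item If $T>t_1$ and $\rho^\#(T)$ has no zero, then $\rho^\#(T)$ and $u^\#(T)$ belong to $H^1(\T)$.
\item $E^\#$ is continuous on $[t_1,\infty)$ and tends to $E_*$ at infinity.
\end{enumerate}
In particular, $E^\#$ is continuous on $[\tau,\infty)$.
\end{The}

\begin{proof}
Take $(U,S)\in\Sub$ with $U(T)=U^\#(T)$. Lemma \ref{lem:gal}~(1) and Lemma \ref{lem:price} give
\begin{equation}\label{eq:comp}
E^\#(t)\leqslant\EE(U^\ep(t))+\frac{\ep^2E_0}{2\delta},\qquad\forall t>t_1 .
\end{equation}
At $t=T$, Lemma \ref{lem:gal}~(2) turns this into
\begin{equation}\label{eq:gap}
\frac{J^\ep_T(\rho^\#(T))}{\gamma-1}+\frac12\,\mathbb E\int\rho^z|u^z-\bar u|^2dx\leqslant\frac{\ep^2}2\Big(1+\frac{E_0}\delta\Big).
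\end{equation}
Now (1) follows from Lemma \ref{lem:gal}~(3).

If the continuous function $\rho^\#(T)$ is positive, then it lies in $H^1$, and $u^\#(T)\in L^2$. In this case \eqref{eq:gap} gives $\int\operatorname{Var}u^z\,dx=O(\ep^2)$. Since $\operatorname{Var}z=\ep^2$, the same bound holds for $u^z-z$, which is a translate of $u^\#(T)$. Then \eqref{eq:var} proves (2).

By \eqref{eq:kernel}, $U^\ep$ is jointly continuous with positive density for $t>t_1$. Hence $\EE(U^\ep(t))$ is continuous there. Letting $t\uparrow T$ in \eqref{eq:comp} and then $\ep\to0$, we get $E^\#(T-)\leqslant E^\#(T)$. With Lemma \ref{lem:basic}~(1) this proves continuity. Finally, $G_\ell\to1$ and $\ell G_\ell'\to0$ uniformly as $\ell\to\infty$. So $U^\ep(t)\to(1,0)$ uniformly as $t\to\infty$, for each $\ep$, and \eqref{eq:comp} gives $E^\#(t)\to E_*$.
\end{proof}

\subsection{The maximal slope identity}

Let $t>\tau$, and suppose that $V=(\varrho,\varrho v):=U^\#(t)$ has positive density. Then $\varrho$, $v$ and
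\[
\psi=\frac\gamma{\gamma-1}\varrho^{\gamma-1}-\frac{v^2}2
\]
belong to $H^1(\T)$. The pair $(\psi,v)$ is the gradient of the energy density at $V$. We set
\begin{equation}\label{eq:L}
\LL(\rho,m)=\int(\psi\rho+vm)\,dx .
\end{equation}

\begin{Lem}\label{lem:FY}
Every state $W$ satisfies $\EE(W)\geqslant\EE(V)+\LL(W-V)$, and every $W\in\Att(t)$ satisfies $\LL(W-V)\geqslant0$. Moreover,
\begin{equation}\label{eq:cancel}
\int\big\{\varrho v\,\partial_x\psi+f(V)\,\partial_xv\big\}\,dx=0 .
\end{equation}
\end{Lem}

\begin{proof}
The first claim is the Fenchel--Young inequality. If $W\in\Att(t)$, the quotients $\theta^{-1}[\EE(V+\theta(W-V))-\EE(V)]$ are nonnegative. By monotone convergence they decrease to $\LL(W-V)$ as $\theta\downarrow0$. The integrand in \eqref{eq:cancel} equals $\partial_x(\varrho^\gamma v)$.
\end{proof}

The lower bound in the next proof follows the argument for right derivatives in \cite[Section 3.4]{CCHW}.

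\begin{The}\label{thm:slope}
If $t>\tau$ and $\rho^\#(t)$ has no zero, then \eqref{eq:MS} holds.
\end{The}

\begin{proof}
Put $D=E_0-E^\#(t)>0$ and $L=\esssup(-\partial_xv)\in[0,\infty]$.

\emph{Upper bound.} Let $R>0$ be smooth with $r\int R\,dx<D$. Solve the linear wave system
\[
\partial_sS+\partial_xm=0,\quad\partial_sm+\partial_xS=0,\qquad S(0)=f(V)+R,\quad m(0)=\varrho v,
\]
and put $\rho(s)=\varrho+S(s)-S(0)$. These curves are continuous in $H^1$ and of class $C^1$ in $L^2$, and they solve \eqref{eq:lin}. For small $s$ we thus have $\rho>0$, $S>f(U)$ and $e(U,S)<E_0$. By concatenation and restart, $U(s)\in\Att(t+s)$. By \eqref{eq:cancel},
\[
\frac d{ds}\EE(U(s))\Big|_{s=0}=\int\big\{\varrho v\,\partial_x\psi+(f(V)+R)\,\partial_xv\big\}\,dx=\int R\,\partial_xv\,dx .
\]
The infimum over $R$ is $-DL/r$. So the upper right derivative of $E^\#$ at $t$ is at most $-DL/r$.

\emph{Lower bound.} We may assume $L<\infty$. For $h>0$ choose $(U_h,S_h)\in\Sub$ with $U_h(t+h)=U^\#(t+h)$. Since $U_h(t)\in\Att(t)$, Lemma \ref{lem:FY} gives
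\[
E^\#(t+h)-E^\#(t)\geqslant\LL\big(U_h(t+h)-V\big)\geqslant\LL\big(U_h(t+h)-U_h(t)\big).
\]
Let $(\bar U_h,\bar S_h)\in\CC$ be the average of $(U_h,S_h)$ over $(t,t+h)$. Its cost is at most $E_0$. Theorem \ref{thm:reg}~(3), Lemma \ref{lem:basic}~(2) and equicontinuity give $\bar U_h\rightharpoonup V$ as $h\to0$. The densities $\rho^\#(t+h)$ are uniformly bounded, so $\bar m_h$ is bounded in $L^2$ by Lemma \ref{lem:F}.

Test \eqref{eq:lin} with mollifications $\psi_k$, $v_k$ of $\psi$, $v$. We have $\partial_xv_k+L\geqslant0$ and $\bar S_h\geqslant f(\bar U_h)$. Letting $k\to\infty$ with Fatou's lemma, we obtain
\[
\frac{E^\#(t+h)-E^\#(t)}h\geqslant\int\bar m_h\,\partial_x\psi\,dx+\int(\partial_xv+L)f(\bar U_h)\,dx-L\,\bar S_h(\T).
\]
The first integral tends to $\int\varrho v\,\partial_x\psi\,dx$. The second is a convex lower semicontinuous functional of $\bar U_h$. By \eqref{eq:cost} and lower semicontinuity,
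\[
\limsup_{h\to0}\bar S_h(\T)\leqslant\int f(V)\,dx+\frac Dr .
\]
Together with \eqref{eq:cancel}, this shows that the lower right derivative is at least $-DL/r$.
\end{proof}

\begin{defn}
A time $T>\tau$ is \emph{regular} if $\rho^\#(T)$ has no zero and $u^\#(T)\not\equiv0$.
\end{defn}

\begin{Cor}\label{cor:regular}
If $E_*<E^\#(t_1)<E_0$ for some $t_1$, then there is a regular time.
\end{Cor}

\begin{proof}
Let $T^*=\sup\{t:E^\#(t)>E_*\}$. By Theorem \ref{thm:reg}~(3), $T^*\in(t_1,\infty]$ and $E^\#(t)\to E_*$ as $t\uparrow T^*$. By \eqref{eq:breg} with $b=1$, the function $\rho^\#(t)^{\gamma/2}$ tends to $1$ in $L^2$. It stays bounded in $H^1$, so the convergence is uniform. Thus \eqref{eq:MS} holds at every point of some interval $(t_2,T^*)$. On this interval $E^\#$ is continuous and not constant, so its right derivative is nonzero at some point $T$. By \eqref{eq:MS}, $u^\#(T)\not\equiv0$.
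\end{proof}

\section{Curves reaching the minimal energy selection}

In this section $T$ is a regular time, $V=(\varrho,\varrho v)=U^\#(T)$, and $\LL$ is given by \eqref{eq:L}.

\subsection{Equality in the energy dissipation inequality}

We show that a curve ending at $V$ uses all of the available energy shortly before $T$. Any unused energy could pay for reversing the motion of a small fraction of the gas, and this would lower the final energy. Applied to Galilean averages, the same argument gives regularity.

\begin{The}\label{thm:equality}
Let $(U,S)\in\Sub$ and $U(T)=V$. Then there is $h>0$ such that
\[
e(U(t),S(t))=E_0\quad a.e.\ t\in(T-h,T),\qquad\int_{T-h}^TN(\rho(t))^2\,dt<\infty .
\]
\end{The}

\begin{proof}
Fix $t_1\in(\tau,T)$, and put $\delta=E_0-E^\#(t_1)$, $b=\sqrt{2E_0}$ and $k=\int\varrho v^2dx>0$. As $s\to T$, weak continuity gives $\LL(\check U(s)-V)\to-2k$. Choose $h>0$ with $T-2h>t_1$ and
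\begin{equation}\label{eq:neg}
\LL(\check U(s)-V)\leqslant-k,\qquad\forall s\in[T-2h,T].
\end{equation}
On $(T-h,T)$ consider the bounded nonnegative functions
\[
g_\ep(t)=E_0-e(U(t),S(t))+\kappa J^\ep_t(\rho(t)).
\]
Fix $A$ with $Ak>\frac12(1+E_0/\delta)$. We claim that
\begin{equation}\label{eq:claim}
\int_{T-h}^Tg_\ep\,dt\leqslant4bA\ep^2\qquad\text{for all small }\ep .
\end{equation}
The theorem follows from \eqref{eq:claim}, Lemma \ref{lem:gal}~(3) and Fatou's lemma.

Suppose \eqref{eq:claim} fails along a sequence $\ep\to0$. For these $\ep$ choose a measurable function $\lambda$, vanishing outside $(T-h,T)$, with $0\leqslant\lambda\leqslant g_\ep/(4b)$ and $\int\lambda\,dt=A\ep^2$. Put $\Lambda(t)=\int_0^t\lambda\,ds$. We may assume $\Lambda\leqslant\frac12$.

\emph{Step 1: reversing a fraction of the gas.} The function $\Phi(t,x)=b+\int_0^xm(t,y)\,dy$ is periodic by \eqref{eq:norm}, and $0\leqslant\Phi\leqslant2b$ by \eqref{eq:sup}. On $[0,T]$ define
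\begin{align*}
\hat U(t)&=(1-\Lambda(t))U(t)+\int_0^t\lambda(s)\,\check U(2s-t)\,ds,\\
\hat S(t)&=(1-\Lambda(t))S(t)+\int_0^t\lambda(s)\,S(2s-t)\,ds+2\lambda(t)\Phi(t).
\end{align*}
Only times $2s-t\in[T-2h,T]$ occur in the integrals. For fixed $s$, the curve $t\mapsto(\check U,S)(2s-t)$ solves \eqref{eq:lin}. Switching to it at time $s$ changes the state by $(0,-2m(s))$. Without the last term of $\hat S$, the pair $(\hat U,\hat S)$ would therefore solve \eqref{eq:lin} with the source $(0,-2\lambda m)$. The last term cancels this source, because $\partial_x\Phi=m$. By convexity of $\CC$, $(\hat U,\hat S)$ is a subsolution from $U_0$.

\emph{Step 2: the cost.} Take the Galilean average of $(\hat U,\hat S)$ from time $t_1$. Apply Lemma \ref{lem:gal}~(1) to $(U,S)(t)$ and to each $(\check U,S)(2s-t)$. The term $2\lambda\Phi$ adds at most $4rb\lambda\leqslant2b\lambda$ to the cost. By linearity of $\Gamma^\ep_t$ and convexity of $e$, for a.e. $t\in(T-h,T)$,
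\[
e(\hat U^\ep,\hat S^\ep)\leqslant E_0+\frac{\ep^2}2-(1-\Lambda)g_\ep+2b\lambda\leqslant E_0+\frac{\ep^2}2 .
\]
The final bound also holds on $(t_1,T-h)$. Lemma \ref{lem:price} gives
\begin{equation}\label{eq:low}
\EE(V)\leqslant\EE(\hat U^\ep(T))+\frac{\ep^2E_0}{2\delta}.
\end{equation}

\emph{Step 3: the final energy.} We have $\hat U(T)=V+A\ep^2Z_\ep$, where $Z_\ep$ is an average of the functions $\check U(s)-V$ over $s\in[T-2h,T]$. Hence $\|Z_\ep\|_1\leqslant C$, and $\LL(Z_\ep)\leqslant-k$ by \eqref{eq:neg}. Since $V$, $\psi$ and $v$ are continuous, \eqref{eq:kernel} gives, as $\ep\to0$,
\begin{gather*}
\|\Gamma^\ep_TV-V\|_\infty\to0,\qquad\LL(\Gamma^\ep_TZ_\ep)=\LL(Z_\ep)+o(1),\\
\|\Gamma^\ep_TZ_\ep\|_1\leqslant C,\qquad\|\Gamma^\ep_TZ_\ep\|_\infty\leqslant C/\ep .
\end{gather*}
So the whole segment from $\Gamma^\ep_TV$ to $\hat U^\ep(T)=\Gamma^\ep_TV+A\ep^2\Gamma^\ep_TZ_\ep$ tends to $V$ uniformly. The energy density is of class $C^1$ near the compact range of $V$. By the mean value theorem and Lemma \ref{lem:gal}~(2),
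\begin{align*}
\EE(\hat U^\ep(T))&=\EE(\Gamma^\ep_TV)+A\ep^2\big(\LL(\Gamma^\ep_TZ_\ep)+o(1)\big)\\
&\leqslant\EE(V)+\frac{\ep^2}2-Ak\ep^2+o(\ep^2).
\end{align*}
By the choice of $A$, this contradicts \eqref{eq:low}.
\end{proof}

\subsection{Weak solutions do not reach the selection}

By Theorem \ref{thm:equality}, a weak solution ending at $V$ would lose the energy $E_0-E^\#(T)$ at the single instant $T$. We now show that its regularity forbids this. Vacuum is allowed before time $T$.

\begin{Pro}\label{pro:nojump}
Let $(U,S)\in\Sub$ with $U(T)=V$, and let $0\leqslant a<T$. Suppose that $U$ solves \eqref{eq:E} on $(a,T)$ and that $N(t):=N(\rho(t))$ belongs to $L^2(a,T)$. Then every subset of $(a,T)$ of full measure contains a sequence $t_n\to T$ with $\EE(U(t_n))\to\EE(V)$.
\end{Pro}

\begin{proof}
Write $p=\rho^\gamma$ and $F(t)=\int_t^Tm\,ds$. We have $\partial_xp=2\rho^{\gamma/2}\partial_x\rho^{\gamma/2}$ for a.e. $t$. By \eqref{eq:sup}, each of
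\[
\|\rho\|_\infty,\qquad\|\partial_xp\|_2,\qquad\Big(\int\frac{|\partial_xp|^2}\rho\,dx\Big)^{1/2}
\]
is bounded by $w(t):=2(1+N(t))^2$, and $w\in L^1(a,T)$.

\emph{Internal energy.} By Lemma \ref{lem:F}, for a.e. $t$,
\begin{align*}
\int|\rho-\varrho|^{\gamma+1}dx&\leqslant\int(\rho^\gamma-\varrho^\gamma)(\rho-\varrho)\,dx\\
&=-\int F\,\partial_x(\rho^\gamma-\varrho^\gamma)\,dx\leqslant C\,w(t)(T-t).
\end{align*}
Since $w$ is integrable, every set of full measure contains a sequence $t_n\to T$ along which this estimate holds and $w(t_n)(T-t_n)\to0$. Then $\int\rho(t_n)^\gamma dx\to\int\varrho^\gamma dx$.

\emph{Kinetic energy.} We show that $\KK(U(t))$ is continuous on $[a,T]$. Introduce the mass coordinate
\[
\Psi(t,x)=\int_0^x\varrho\,dy+F(t,x),\qquad\partial_x\Psi=\rho,\quad\partial_t\Psi=-m .
\]
For every $t$, the function $\Psi(t,\cdot)$ is absolutely continuous and nondecreasing, and $\Psi(t,x+1)=\Psi(t,x)+1$. It pushes $\rho(t)\,dx$ forward to Lebesgue measure on $\T$. It is injective outside countably many intervals which carry no mass. Hence $\zeta\mapsto\zeta\circ\Psi(t,\cdot)$ is an isometry of $L^2(\T)$ onto $L^2(\rho(t)\,dx)$, and
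\begin{equation}\label{eq:dual}
\sqrt{2\KK(U(t))}=\sup\Big\{\int m(t)\,\zeta(\Psi(t))\,dx:\ \zeta\in C^\infty(\T),\ \|\zeta\|_2\leqslant1\Big\}.
\end{equation}

Let the index $j$ denote mollification in $x$. Then $\zeta(\Psi_j)\in C^1([a,T]\times\T)$. Testing the momentum equation with it gives, for all $a\leqslant s<t\leqslant T$,
\[
\Big[\int m\,\zeta(\Psi_j)\,dx\Big]_s^t=\int_s^t\!\!\int\Big\{\zeta'(\Psi_j)\Big(\frac{m^2}\rho\rho_j-m\,m_j\Big)-\zeta(\Psi_j)\,\partial_xp\Big\}\,dx\,dt' .
\]
At almost every time $\rho$ is continuous and $\|m\|_2^2\leqslant2E_0\|\rho\|_\infty$. So $(m^2/\rho)\rho_j-m\,m_j$ tends to zero in $L^1(\T)$, with norm at most $4E_0w$. By dominated convergence,
\[
\Big|\Big[\int m\,\zeta(\Psi)\,dx\Big]_s^t\Big|=\Big|\int_s^t\!\!\int\zeta(\Psi)\,\partial_xp\,dx\,dt'\Big|\leqslant\|\zeta\|_2\int_s^tw\,dt' .
\]
By \eqref{eq:dual}, $\sqrt{\KK(U(t))}$ is absolutely continuous on $[a,T]$.
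\end{proof}

\begin{The}\label{thm:notweak}
Let $T$ be a regular time, and let $(U,S)\in\Sub$ satisfy $U(T)=U^\#(T)$. Then there is no $a<T$ such that $U$ solves \eqref{eq:E} on $(a,T)$.
\end{The}

\begin{proof}
Suppose there is such an $a$. Replacing $S$ by $f(U)$ on $(a,T)$ gives another element of $\Sub$, whose cost on $(a,T)$ is $\EE(U)$. By Theorem \ref{thm:equality}, after increasing $a$ we have $\EE(U(t))=E_0$ for a.e. $t\in(a,T)$, and $N(\rho)\in L^2(a,T)$. Proposition \ref{pro:nojump} now gives $E^\#(T)=E_0$. This contradicts $T>\tau$.
\end{proof}

\section{Failure of DiPerna's conjecture}

\subsection{Characterization of the data}

\begin{The}\label{thm:main}
Assume \eqref{eq:R}, and let $U_0$ be a state on $\T$ satisfying \eqref{eq:norm}.
\begin{enumerate}[\rm (1)]
\item Suppose $E^\#$ takes a value in $(E_*,E_0)$. Then there is a minimal dissipative solution $(U,E)$ such that no dissipative solution with the profile $E$ is a weak solution. In particular, $U$ does not solve \eqref{eq:E} in the sense of distributions.
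\item Otherwise there is exactly one minimal dissipative solution, and it is a weak solution.
\end{enumerate}
\end{The}

\begin{proof}
(1) Take a regular time $T$ from Corollary \ref{cor:regular}, and a minimal solution with $E(T+)\leqslant E^\#(T)$ from Proposition \ref{pro:minimal}. Every dissipative solution with this profile passes through $U^\#(T)$ at time $T$, so Theorem \ref{thm:notweak} applies to it.

(2) By Lemma \ref{lem:basic}~(3), all dissipative solutions coincide up to time $\tau$. Before $\tau$ we have $\EE(U)=E_0$, so \eqref{eq:EDI} forces $R=0$ and $E=E_0$. This settles the case $\tau=\infty$. If $\tau<\infty$, right continuity gives $E^\#(\tau)=E_*$, so $U(\tau)=(1,0)$. The solution which stays at rest after $\tau$, with $E=E_*$, is a weak solution. Its profile lies below every other profile, and it is the only solution with this profile.
\end{proof}

\begin{Cor}\label{cor:small}
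Suppose that \eqref{eq:E} has a weak solution $U$ from $U_0$ on some interval $[0,b]$, such that $\EE(U(t))$ is at most $E_0$, is continuous on $(0,b]$, and is less than $E_0$ at $t=b$. Then case {\rm(1)} of Theorem \ref{thm:main} occurs. This is so for every nonconstant datum with $\|U_0-(1,0)\|_\infty$ small enough.
\end{Cor}

\begin{proof}
A restart at $b$ makes $U$ the first component of an element of $\Sub$. So $\tau\leqslant b$ and $E_0>E_*$. If $\tau=0$, then $E^\#(\tau)=E_0$. If $\tau>0$, the same equality follows from Lemma \ref{lem:basic}~(3) and the continuity of $\EE(U(t))$. By right continuity, $E_*<E^\#(t)<E_0$ for $t$ slightly larger than $\tau$.

For the last assertion, take the solution of Proposition \ref{pro:GL}. The variation bound and the equations make it locally Lipschitz from $(0,\infty)$ to $L^1(\T)$, so its energy is continuous there. It tends to $(1,0)$ uniformly, so its energy tends to $E_*<E_0$.
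\end{proof}

\subsection{Concluding remarks}

Corollary \ref{cor:small} also covers large smooth data, provided the classical solution can be continued for some time as a piecewise smooth entropy solution containing a shock. Our arguments leave the following questions open.
\begin{enumerate}[(A)]
\item What happens when $d=1$, $\gamma\geqslant3$ and $r=1/(\gamma-1)$? In this case $\kappa=0$.
\item Does the characterization of Theorem \ref{thm:main} extend to data without symmetry in dimension $d\geqslant2$?
\item For the data of Corollary \ref{cor:small}, can the particular minimal solutions selected in \cite{BFH,FJL} be weak solutions?
\end{enumerate}

\section{Measure-valued solutions with a local entropy inequality}

This section is independent of the previous ones. Planar flows with a transverse velocity $v$ satisfy, on $(0,\infty)\times\R$,
\begin{equation}\label{eq:P}\tag{P}
\begin{gathered}
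\partial_t\rho+\partial_x(\rho u)=0,\qquad\partial_t(\rho u)+\partial_x(\rho u^2+\rho^\gamma)=0,\\
\partial_t(\rho v)+\partial_x(\rho uv)=0 .
\end{gathered}
\end{equation}
The mechanical energy and its flux,
\[
\eta=\frac12\rho(u^2+v^2)+\frac{\rho^\gamma}{\gamma-1},\qquad Q=(\eta+\rho^\gamma)u,
\]
form an entropy pair. The entropy $\eta$ is strictly convex in the conserved variables for $\rho>0$. Fix $v_0>0$ and the vortex sheet datum
\[
(\rho,u,v)(0,x)=(1,0,v_0\operatorname{sgn}x),
\]
on which $\eta$ has a constant value $\eta_0$. Let $K\subset\{\rho>0\}$ be any compact set of triples $(\rho,u,v)$ whose interior contains the segment $\{1\}\times\{0\}\times[-v_0,v_0]$.

Let $\mathscr M$ be the set of Young measures $\nu_{t,x}$ on $K$ which satisfy the averaged equations \eqref{eq:P} and the inequality $\partial_t\langle\nu,\eta\rangle+\partial_x\langle\nu,Q\rangle\leqslant0$. The initial datum is included in the weak formulation of both.

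On $K$, the entropy flux relative to either state $(1,0,\pm v_0)$ is bounded by a constant $C_K$ times the relative entropy. Integration over trapezoids shows, as usual, that each $\nu\in\mathscr M$ is the Dirac mass at the datum for $|x|>C_Kt$. Therefore
\[
E_\nu(t)=\int_\R\big(\langle\nu_{t,x},\eta\rangle-\eta_0\big)\,dx
\]
is well defined for a.e. $t$. We call $\nu$ minimal if $E_{\nu'}\leqslant E_\nu$ a.e., with $\nu'\in\mathscr M$, implies equality a.e.

The first lemma is a form of the one-dimensional uniqueness theorem of \cite{KS}. We include its short proof.

\begin{Lem}\label{lem:dirac}
If $\nu\in\mathscr M$ is a Dirac mass almost everywhere, then $E_\nu\geqslant0$.
\end{Lem}

\begin{proof}
Let $\Psi$ be the Lipschitz function with $\partial_x\Psi=\rho$, $\partial_t\Psi=-\rho u$ and $\Psi(0,x)=x$. Each $\Psi(t,\cdot)$ is bi-Lipschitz. Test the last equation of \eqref{eq:P} with $\chi(t)\zeta(\Psi)$, where $\chi$ and $\zeta$ are smooth and compactly supported. The terms containing $\zeta'$ cancel. Hence for a.e. $t$,
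\[
\int\rho v\,\zeta(\Psi)\,dx=\int v_0\operatorname{sgn}(y)\,\zeta(y)\,dy .
\]
Thus $v=v_0\operatorname{sgn}\Psi$, and $v^2=v_0^2$ a.e. Since $\int(\rho-1)\,dx=0$, we obtain
\[
E_\nu(t)=\int\Big\{\frac12\rho u^2+\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}\Big\}\,dx\geqslant0 .\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:fan}
There are $\nu\in\mathscr M$ and $\beta>0$ with $E_\nu(t)=-\beta t$.
\end{Lem}

\begin{proof}
For small $\alpha>0$ define $\rho_1>1$ by $\rho_1(\rho_1-1)(\rho_1^\gamma-1)=\alpha^4$. Put
\[
u_1=\frac{\alpha^2}{\rho_1},\qquad s=\frac{\alpha^2}{\rho_1-1},\qquad\rho_2=\rho_1-\alpha .
\]
The left state $(\rho_1,u_1,v_0)$ and the right state $(1,0,v_0)$ form a compressive shock of speed $s$. It satisfies the entropy inequality, and $s\to\sqrt\gamma$ as $\alpha\to0$. Define $a,b>0$ by
\[
\rho_2a^2=\rho_1u_1^2+\rho_1^\gamma-\rho_2^\gamma-\alpha^3=\gamma\alpha+o(\alpha),\qquad ab=\alpha v_0 .
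\]
Then $a,b=O(\sqrt\alpha)$. For $x>0$ let
\[
\nu_{t,x}=
\begin{cases}
\frac12\delta_{(\rho_2,a,-b)}+\frac12\delta_{(\rho_2,-a,b)},&x<\alpha t,\\
\delta_{(\rho_1,u_1,v_0)},&\alpha t<x<st,\\
\delta_{(1,0,v_0)},&x>st .
\end{cases}
\]
Extend $\nu$ by the symmetry $(x,u,v)\mapsto(-x,-u,-v)$ of \eqref{eq:P}. This symmetry preserves the inner measure, so there is no jump at $x=0$. For small $\alpha$ all these states lie in $K$.

The three Rankine--Hugoniot conditions on the line $x=\alpha t$ read
\begin{gather*}
\alpha(\rho_1-\rho_2)=\alpha^2,\qquad\alpha^3=\rho_1u_1^2+\rho_1^\gamma-\rho_2a^2-\rho_2^\gamma,\\
\alpha\rho_1v_0=\alpha^2v_0+\rho_2ab .
\end{gather*}
They hold by construction. In the inner region the mean of $Q$ vanishes, and the mean of $\eta$ tends to $\eta_0-v_0^2/2$ as $\alpha\to0$. In the middle region $Q=O(\alpha^2)$ and $\eta\to\eta_0$. So the entropy production on this line is $-\alpha v_0^2/2+o(\alpha)<0$. Hence $\nu\in\mathscr M$. Since $Q=0$ in the outer regions, $E_\nu(t)/t$ is the sum of the entropy productions of the four jumps, which is negative.
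\end{proof}

\begin{The}\label{thm:local}
The class $\mathscr M$ has minimal elements, and none of them is a Dirac mass almost everywhere.
\end{The}

\begin{proof}
The constraints defining $\mathscr M$ are linear in $\nu$, so $\mathscr M$ is weakly$^*$ compact. The functional $\int_0^\infty\exp(-t)E_\nu(t)\,dt$ involves only the cone $|x|\leqslant C_Kt$, so it is weakly$^*$ continuous. Its minimizers are minimal. By Lemma \ref{lem:dirac}, the profile of any Dirac element lies strictly above that of Lemma \ref{lem:fan}.
\end{proof}

These minimal elements remain minimal among the corresponding two-dimensional measure-valued solutions on $\R\times\T$. Indeed, averaging such a solution in the second variable gives an element of $\mathscr M$ with the same profile.

\appendix

\section{Bounded domains and higher dimensions}

We now complete the proof of Main Result \ref{res:2}.

\begin{The}\label{thm:multi}
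Assume \eqref{eq:R}. Let $\Omega$ be $\T^d$, $(0,1)$, or $(0,1)\times\omega$ with $\omega\subset\R^{d-1}$ a bounded Lipschitz domain. Let $U_0=(\rho_0(x_1),m_0(x_1)e_1)$ be nonconstant and sufficiently close to $(1,0)$ in $L^\infty$. Then some minimal dissipative solution from $U_0$ is not a weak solution.
\end{The}

\begin{proof}
On $\T$ this is Corollary \ref{cor:small}, since the normalization \eqref{eq:norm} preserves smallness.

\emph{The interval.} Extend a dissipative solution on $(0,1)$ to the circle $\R/2\mathbb Z$. Take $\rho$ even and $m$ odd, and add to $R$ its mirror image. Splitting test functions into even and odd parts shows that the extension is a dissipative solution with profile $2E$. Weak solutions extend to weak solutions.

Conversely, take a dissipative solution on the circle from the extended datum, and average $(U,S)$ with its mirror image. By convexity this is a symmetric dissipative solution with the same profile. Restrict it to $[0,1]$, keeping half of any atom of $R$ at the endpoints. The result is a dissipative solution on the interval with half that profile.

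So the two problems have the same profiles up to the factor $2$. By Corollary \ref{cor:small} and a dilation of space and time, some minimal profile on the circle belongs to no weak solution. The same then holds on the interval.

\emph{Higher dimensions.} Write $\Omega=I\times\omega$, where either $I=\T$ and $\omega=\T^{d-1}$, or $I=(0,1)$. Given a dissipative solution on $\Omega$, let $\bar\rho$, $\bar m$ and $S$ be the averages over the cross-section of
\[
\rho,\qquad m_1,\qquad m_1^2/\rho+\rho^\gamma+R_{11}.
\]
Test functions depending only on $(t,x_1)$, with vector fields parallel to $e_1$, show that these averages solve \eqref{eq:lin} on $I$. By Jensen's inequality and \eqref{eq:cost}, we have $S\geqslant f(\bar\rho,\bar m)$, and the cost is at most $E/|\omega|$. So $E/|\omega|$ is a one-dimensional profile.

Conversely, extend a one-dimensional dissipative solution constantly in $x'\in\omega$, with momentum $me_1$ and stress $R\,e_1\otimes e_1$. For a test field $\varphi=(\varphi_1,\varphi')$ tangent to the boundary we have $\int_\omega\Div_{x'}\varphi'\,dx'=0$. Hence the extension is a dissipative solution on $\Omega$, with its profile multiplied by $|\omega|$. It is a weak solution only if the one-dimensional solution is.

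The profiles of the two problems thus agree up to the factor $|\omega|$. The extension of a one-dimensional counterexample is therefore minimal, and it is not a weak solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{BFH} D. Breit, E. Feireisl and M. Hofmanov\'a, Solution semiflow to the isentropic Euler system, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 167--194.

\bibitem{Br99} Y. Brenier, Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations, \emph{Comm. Pure Appl. Math.} 52 (1999), 411--452.

\bibitem{Br18} Y. Brenier, The initial value problem for the Euler equations of incompressible fluids viewed as a concave maximization problem, \emph{Comm. Math. Phys.} 364 (2018), 579--605.

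\bibitem{CCHW} P. Cannarsa, W. Cheng, J. Hong and K. Wang, Variational construction of singular characteristics and propagation of singularities, arXiv preprint, September 2024.

\bibitem{CVY} R. M. Chen, A. F. Vasseur and C. Yu, Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics, \emph{Adv. Math.} 393 (2021), 108057.

\bibitem{CDK} E. Chiodaroli, C. De Lellis and O. Kreml, Global ill-posedness of the isentropic system of gas dynamics, \emph{Comm. Pure Appl. Math.} 68 (2015), 1157--1190.

\bibitem{CK} E. Chiodaroli and O. Kreml, On the energy dissipation rate of solutions to the compressible isentropic Euler system, \emph{Arch. Ration. Mech. Anal.} 214 (2014), 1019--1049.

\bibitem{Da} C. M. Dafermos, The entropy rate admissibility criterion for solutions of hyperbolic conservation laws, \emph{J. Differential Equations} 14 (1973), 202--212.

\bibitem{DiP83} R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, \emph{Comm. Math. Phys.} 91 (1983), 1--30.

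\bibitem{DiP85} R. J. DiPerna, Measure-valued solutions to conservation laws, \emph{Arch. Rational Mech. Anal.} 88 (1985), 223--270.

\bibitem{F14} E. Feireisl, Maximal dissipation and well-posedness for the compressible Euler system, \emph{J. Math. Fluid Mech.} 16 (2014), 447--461.

\bibitem{F21} E. Feireisl, A note on the long-time behavior of dissipative solutions to the Euler system, \emph{J. Evol. Equ.} 21 (2021), 2807--2814.

\bibitem{FJL} E. Feireisl, A. J\"ungel and M. Luk\'a\v cov\'a-Medvi\v dov\'a, Maximal dissipation and well-posedness of the Euler system of gas dynamics, arXiv:2501.05134, 2025.

\bibitem{GL} J. Glimm and P. D. Lax, \emph{Decay of solutions of systems of nonlinear hyperbolic conservation laws}, Mem. Amer. Math. Soc. 101, 1970.

\bibitem{KS} S. G. Krupa and L. Sz\'ekelyhidi Jr., Contact discontinuities for 2-D isentropic Euler are unique in 1-D but wildly non-unique otherwise, arXiv preprint, 2024.

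\bibitem{Lax} P. D. Lax, Shock waves and entropy, in \emph{Contributions to nonlinear functional analysis}, Academic Press, New York, 1971, 603--634.

\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, \emph{Comm. Pure Appl. Math.} 49 (1996), 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, \emph{Comm. Math. Phys.} 163 (1994), 415--431.

\bibitem{Ma} S. Markfelder, A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion, arXiv:2311.00851, 2023.

\bibitem{MP} S. Markfelder and V. Pellhammer, The local least action criterion fails as a selection criterion for weak solutions of the compressible Euler equations, arXiv:2606.16685, 2026.

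\bibitem{Sa} F. Santambrogio, Regularity via duality in calculus of variations and degenerate elliptic PDEs, \emph{J. Math. Anal. Appl.} 457 (2018), 1649--1674.

\bibitem{Sz} L. Sz\'ekelyhidi Jr., Weak solutions to the incompressible Euler equations with vortex sheet initial data, \emph{C. R. Math. Acad. Sci. Paris} 349 (2011), 1063--1066.

\bibitem{Wa} D. H. Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, \emph{J. Differential Equations} 68 (1987), 118--136.

\end{thebibliography}

\end{document}
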